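\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pts}{p_{\mathrm{ts}}}
\newcommand{\ptv}{p_{\mathrm{tv}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Optimal Hashing Under Insertions and Deletions]{Optimal Hashing and Hypercontractivity Under Insertions and Deletions}
\author{Claude}
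\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A database holds $n$ random strings, and a query is a noisy copy of one of them. When the noise consists of substitutions, the best trade-off between space and query time that hashing can achieve is known. We determine it when the noise also includes insertions and deletions. For binary strings with insertion, deletion and flip probabilities $p_I,p_D,p_S$, put $\rho=|1-2p_S|\sqrt{(1-p_I)(1-p_D)}$. We show that data-independent hashing achieves space $n^{1+\sigma}$ and query time $n^{\tau}$, up to arbitrarily small losses in the exponents, if and only if
\[
\sqrt{\tau}+\rho\sqrt{\sigma}\ \geq\ \sqrt{1-\rho^2}.
\]
The same formula is exact for DNA in the Kimura model with enough transition bias. The algorithm works over every alphabet and at every noise level, and reads only $O(\log n)$ letters of each string. The method also maps reads to a random text, and solves the light bulb problem with insertions and deletions in time $O(n^{1.6})$.

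The lower bound comes from a sharp hypercontractive inequality for the insertion--deletion channel, whose range of exponents is exactly that of a Gaussian pair with correlation $\rho$.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how quickly hashing can find the origin of a string that has been corrupted by random insertions, deletions and substitutions. Fix a finite alphabet $\Sigma$, probabilities $p_I,p_D\in[0,1)$, and a doubly stochastic matrix $W$ on $\Sigma$. The \emph{indel channel} acts on a string in three steps, with all choices independent. Before each letter it inserts $k\ge0$ uniform letters with probability $(1-p_I)p_I^k$. It then replaces each letter $u$ by $v$ with probability $W(u,v)$. Finally, it deletes each letter with probability $p_D$. Let $\theta$ be the second largest singular value of $W$. The \emph{correlation} of the channel is
\begin{equation}\label{eq:rho}
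\rho:=\theta\sqrt{(1-p_I)(1-p_D)},
\end{equation}
and we assume throughout that $0<\rho<1$. For binary strings with flip probability $p_S$ we have $\theta=|1-2p_S|$.

Let $\mu$ be the uniform measure on $\Sigma^{\N}$. We call the output of the channel a \emph{read} of its input. We study three tasks, with the channel fixed and $n\to\infty$.

\medskip
\noindent{\bf Search.} Preprocess independent strings $X^1,\dots,X^n\sim\mu$. Given a read of $X^i$, find $i$.

\medskip
\noindent{\bf Mapping.} Preprocess one text $Z\sim\mu$. Given a read of $Z_iZ_{i+1}\cdots$, where $i\le n$, find $i$ up to an additive error $O(\log n)$.

\medskip
\noindent{\bf Pairing.} The strings $X^1,\dots,X^n,Y^1,\dots,Y^n\sim\mu$ are independent, except that one $Y^j$ is a read of one $X^i$. Find $(i,j)$.

\medskip
The strings are infinite only for convenience. Our algorithms look at prefixes of length $O(\log n)$ (and at $n+O(\log n)$ letters of $Z$), while our lower bounds allow access to every letter.

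\subsection{Connections}

These tasks have been studied in several fields, with quite different levels of precision.

\subsubsection{Near neighbor search.}
For binary strings with $p_I=p_D=0$, Search is the standard random instance of the near neighbor problem in Hamming space, and Pairing is the light bulb problem of L.~Valiant \cite{Val88}. The power of locality-sensitive hashing \cite{IM98} on this instance is known exactly. Dubiner \cite{Dub10} found the optimal exponent for bucketing algorithms. Andoni, Laarhoven, Razenshteyn and Waingarten \cite{ALRW17} found the whole trade-off between space and query time, and proved it optimal in their list-of-points model; see also \cite{Chr17}. There are extensions to other letter distributions \cite{Dub10,GCY19,AK20}. For Pairing, fast matrix multiplication gives an exponent below $2$ that does not depend on the noise level \cite{Val15,KKK18}.

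All of these results compare the $k$th letter of one string with the $k$th letter of the other, and insertions and deletions destroy this correspondence. Worst-case methods for edit distance \cite{OR07,McC21} apply only when the source of the read is much closer to it than the other strings are.

\subsubsection{Seeds for sequence alignment.}
Sequence search tools such as BLAST \cite{AGM90} hash short patterns, called \emph{seeds}, and align only those pairs that collide. Good seeds for substitutions have long been available \cite{Buh01,MTL02}, and many seeds that tolerate indels have been proposed, for example in \cite{MDPK19,Sah21}. The available guarantees on random strings concern low noise. Myers \cite{Mye94} gave an index with sublinear query time when the fraction of edits, which may be adversarial, is below a threshold. Rashtchian et al.\ \cite{RMR17} cluster reads with small error rate $p$ in time $n^{1+O(p)}$. Shaw and Yu \cite{SY23} analyzed exact-word seeds followed by chaining under substitutions, and Gibson and Yu \cite{GY25} extended the analysis to indels, again for mutation rates below a threshold.

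This leaves open what the best possible seeds achieve under indels. Duda \cite{Dud16}, who approached the design of such hashes through information theory, pointed out that even the asymptotic situation is unknown for the deletion channel. To our knowledge, the optimal exponents were not known for any channel with $p_I+p_D>0$.

\subsubsection{Synchronization channels.}
Exact formulas are rare for channels with insertions and deletions. The capacity of the deletion channel is unknown \cite{Mit09}, and so is the information rate between a uniform string and its read. That this rate is positive for every $p_D<1$ was proved only recently, by Jeong and Pernice \cite{JP26}. Hashing is governed by a different quantity, namely hypercontractivity \cite{MNP07,ALRW17}, and we show that this quantity does have a closed form.

\subsection{Our results}

We begin with the algorithm. Running times count arithmetic operations on real numbers, and probabilities are taken over the strings, the channel and the coins of the algorithm.

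\begin{theorem}[Search at every noise level]\label{thm:upper}
Fix any indel channel. Let $\eta>0$, and let $\sigma,\tau\geq0$ satisfy
\begin{equation}\label{eq:curve}
\sqrt\tau+\rho\sqrt\sigma\ \ge\ \sqrt{1-\rho^2}.
\end{equation}
There is a data structure for Search with space and preprocessing time $O(n^{1+\sigma+\eta})$, query time $O(n^{\tau+\eta})$, and success probability $1-o(1)$. It reads only the first $C\log n$ letters of each string, where $C$ does not depend on $n$.
\end{theorem}

Three points of the trade-off deserve mention. Nearly linear space gives query exponent $1-\rho^2$, which for the pure deletion channel is simply $p_D$. The balanced point is $\sigma=\tau=(1-\rho)/(1+\rho)$. Space exponent $1/\rho^2$ gives an arbitrarily small query exponent.

For comparison, suppose that there are no substitutions and that $p=p_I+p_D$ is small. An exact-word seed of length $\log_{|\Sigma|}n$ escapes all edits with probability about $n^{-p/\log|\Sigma|}$. This exponent is about $1.44p$ for binary strings and $0.72p$ for DNA. Our balanced exponent is about $p/4$.

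Our lower bound holds for all data-independent hashing, in the following version of the list-of-points model of \cite{ALRW17}.

\begin{definition}[Filter schemes]\label{def:filter}
A \emph{filter scheme} is a countable family of pairs $(A_k,B_k)$ of measurable subsets of $\Sigma^{\N}$. It may be random, but is independent of the strings and the channel. Bucket $k$ stores every $j$ with $X^j\in A_k$, and a read $Y$ opens every bucket with $Y\in B_k$. The \emph{space} and \emph{query cost} are
\[
\mathsf S:=n\,\E\sum_k\mu(A_k),\qquad \mathsf Q:=\E\sum_k\mu(B_k)\bigl(1+(n-1)\mu(A_k)\bigr).
\]
Thus $\mathsf Q$ counts the opened buckets and the wrong entries in them. The scheme \emph{succeeds} if some opened bucket contains the source of $Y$. A pair $\sigma,\tau\ge0$ is \emph{achievable} if, for every $\eta>0$ and all large $n$, some scheme with $\mathsf S\le n^{1+\sigma+\eta}$ and $\mathsf Q\le n^{\tau+\eta}$ succeeds with probability at least $1/2$.
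\end{definition}

Exact words, spaced seeds, minimizers, subsequence seeds and neighborhood enumeration all fit this definition. A scheme pays nothing for deciding which buckets to open.

We prove optimality for two families of channels. The first consists of all binary channels. The second uses Kimura's model of DNA \cite{Kim80}, where $\Sigma=\{\pm1\}^2$ and the first bit distinguishes purines from pyrimidines. With probability $\pts$ a letter undergoes a transition, which flips only the second bit. With probability $\ptv<1/2$ it undergoes a transversion, which flips the first bit and resamples the second uniformly. Otherwise it is unchanged. We call such a channel \emph{transition-biased} if
\begin{equation}\label{eq:kimura}
\frac{|1-\ptv-2\pts|}{1-\ptv}\ \le\ (1-2\ptv)\sqrt{(1-p_I)(1-p_D)}.
\end{equation}
The nontrivial eigenvalues of the symmetric matrix $W$ are $1-2\ptv$ and $1-\ptv-2\pts$. So under \eqref{eq:kimura} we have $\theta=1-2\ptv$, and the right side of \eqref{eq:kimura} is $\rho$. In terms of mutation rates, \eqref{eq:kimura} holds at all evolutionary distances once the transition rate exceeds the total transversion rate by a quarter of the indel rate (Remark~\ref{rem:rates}).

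\begin{theorem}[Optimality]\label{thm:lower}
Suppose that the channel is binary or transition-biased.
\begin{enumerate}
\item[(a)] A pair $(\sigma,\tau)$ is achievable by filter schemes if and only if it satisfies \eqref{eq:curve}.
\item[(b)] Give each $X^j$ an independent uniform label $z_j\in\{\pm1\}$. Consider a table of $S$ cells of $n^{o(1)}$ bits each, which may depend arbitrarily on the labeled database. Suppose that, given a read of $X^i$ with $i$ uniform, one can output $z_i$ with probability at least $2/3$ after reading one cell. Then $S\ge n^{1/\rho^2-o(1)}$.
\end{enumerate}
\end{theorem}

For hashing, a binary indel channel is therefore exactly as hard as a substitution channel with flip probability $(1-\rho)/2$. At low noise, an insertion or a deletion costs a quarter of a bit flip. Both lower bounds follow from the next theorem, which for binary strings without indels is Bonami's inequality \cite{Bon70}.

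\begin{theorem}[Hypercontractivity of the indel channel]\label{thm:hyper}
Suppose that the channel is binary or transition-biased. Let $X\sim\mu$, let $Y$ be a read of $X$, and let $1<p,q<\infty$. Then
\begin{equation}\label{eq:hyper}
\E[f(X)g(Y)]\ \le\ \|f\|_{L^p(\mu)}\|g\|_{L^q(\mu)}
\end{equation}
holds for all measurable $f,g\ge0$ if and only if $(p-1)(q-1)\ge\rho^2$.
\end{theorem}

Finally, the method behind Theorem~\ref{thm:upper} handles the other two tasks. Let $\omega<2.38$ be the exponent of matrix multiplication.

\begin{corollary}[Mapping and Pairing]\label{cor:other}
Fix any indel channel and any $\eta>0$.
\begin{enumerate}
\item[(a)] Mapping can be solved with the space, time and success probability of Theorem~\ref{thm:upper}, from reads of length $O(\log n)$.
\item[(b)] Pairing can be solved with probability $1-o(1)$ in time $O(n^{2\omega/3+\eta})$, from prefixes of length $O(\log n)$.
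\end{enumerate}
\end{corollary}

\subsection{Outline of the proofs}

\subsubsection{Proof overview of Theorem~\ref{thm:upper} and Corollary~\ref{cor:other}.}
We replace a string by the vector of its sums over blocks of constant length $\ell$. Corresponding blocks of a string and its read have correlation close to $\rho$, as long as the block boundaries are misplaced by much less than $\ell$. The robustness of block sums has been used in cryptanalysis \cite{EMJ03}, string indexing \cite{KS01}, phylogenetics \cite{DR13} and trace reconstruction \cite{HPP18}.

Over $\Theta(\log n)$ blocks the boundaries drift too far. We therefore guess every $r$th boundary of the read, and give the blocks in between a fixed length. This way of thinning out the possible partitions is the standardization device of Jeong and Pernice \cite[Section 3.3]{JP26}, who use it in a union bound. Here it leaves only $n^{\epsilon}$ guesses, so a query can try them all. Since almost none of the correlation is lost, the spherical filters of \cite{BDGL16,ALRW17} then give \eqref{eq:curve}.

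\subsubsection{Proof overview of Theorems~\ref{thm:lower} and~\ref{thm:hyper}.}
The alignment of a string with its read is a sequence of independent columns, some containing gaps. One could try to prove \eqref{eq:hyper} for a single column and tensorize, but this shows the gaps to $f$ and $g$, and the resulting inequality is false (Remark~\ref{rem:erasure}). Instead we reveal the columns one at a time, and condition $f$ and $g$ only on the letters that their own strings have received. A gap then changes the conditional norm by a factor of exactly $1$. The product of the two conditional norms is a supermartingale, by a two-point inequality that we prove through a comparison of power series. The passage from hypercontractivity to lower bounds follows the methods of \cite{ALRW17,AK20} for part (a) and of \cite{PTW10,ALRW17} for part (b).

\subsection{Notation and conventions}\label{sec:notation}

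Logarithms are natural. We write
\[
a:=1-p_I,\qquad b:=1-p_D,\qquad \lambda:=b/a,
\]
so that $\rho=\theta\sqrt{ab}$. Norms $\|\cdot\|_p$ of functions refer to the uniform probability measure, and $|\cdot|$ is the Euclidean norm on vectors.

We realize a uniform string and its read as follows. Let $(U_t,V_t,I_t,J_t)_{t\ge1}$ be i.i.d.\ \emph{columns}. In each column, $U_t$ is uniform and $V_t\sim W(U_t,\cdot)$, while $I_t$ and $J_t$ are Bernoulli variables with means $a$ and $b$. The three objects $(U_t,V_t)$, $I_t$ and $J_t$ are independent. Set
\begin{equation}\label{eq:columns}
X:=(U_t:I_t=1),\qquad Y:=(V_t:J_t=1).
\end{equation}
Columns with $I_t=0$ are insertions and columns with $J_t=0$ are deletions. Hence $Y$ is a read of $X$, and both strings have law $\mu$.

\subsection{Organization}
Section~\ref{sec:embed} turns strings into vectors, and Section~\ref{sec:alg} proves Theorem~\ref{thm:upper} and Corollary~\ref{cor:other}. We prove Theorem~\ref{thm:hyper} in Section~\ref{sec:hyper} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Section~\ref{sec:open} lists what remains open.

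\section{From Strings to Vectors}\label{sec:embed}

The following proposition is all that our algorithms need to know about the channel.

\begin{proposition}[List embedding]\label{prop:embed}
Fix $\epsilon\in(0,1)$. For all large $n$ there are integers $m,d=\Theta(\log n)$, a set $\calC$ with $|\calC|\le n^\epsilon$, and maps $u$ and $(v_c)_{c\in\calC}$ from $\Sigma^{\N}$ to the unit ball of $\R^d$, with the following properties. Each map depends only on the first $m$ letters and can be evaluated in time $O(\log n)$. Moreover:
\begin{enumerate}
\item[(i)] If $X\sim\mu$ and $Y$ is a read of $X$, then with probability $1-o(1)$ some $c\in\calC$ satisfies $\ip{u(X)}{v_c(Y)}\ge\rho-\epsilon$.
\item[(ii)] If $X\sim\mu$ and $|e|\le1$, then $\Prob(|\ip{u(X)}{e}|>\epsilon)\le2n^{-4}$. The same holds with any $v_c$ in place of $u$.
\end{enumerate}
\end{proposition}

\subsection{Block sums within one segment}

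By the definition of $\theta$, there are functions $\varphi,\psi:\Sigma\to\R$ with mean $0$ and variance $1$ such that $\E[\varphi(U_1)\psi(V_1)]=\theta$. Both are bounded by $\sqrt{|\Sigma|}$ in absolute value. Let $r$ be a large integer, and put $\ell:=r^2$ and $\ell':=\lfloor\lambda\ell\rfloor$. For a word $x$ of length $r\ell=r^3$ and a word $y$ of any finite length, define $\Phi(x),\Psi(y)\in\R^r$ by
\[
\Phi_i(x):=\frac1{\sqrt\ell}\sum_{j=(i-1)\ell+1}^{i\ell}\varphi(x_j),
\qquad
\Psi_i(y):=\frac1{\sqrt{\ell'}}\sum_{j=(i-1)\ell'+1}^{i\ell'}\psi(y_j).
\]
In the second sum, terms beyond the end of $y$ are omitted.

Split the columns into \emph{segments}, ending the $k$th segment at the column that supplies $X_{kr^3}$. The segments are i.i.d. Let $X^{(k)}$ and $Y^{(k)}$ be the parts of $X$ and $Y$ supplied by the $k$th segment.

\begin{lemma}[Correlation of block sums]\label{lem:corr}
For $1\le i\le r$ we have $\E\Phi_i(X^{(1)})^2=1$, $\E\Psi_i(Y^{(1)})^2\le1$, and
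\[
\E\bigl[\Phi_i(X^{(1)})\Psi_i(Y^{(1)})\bigr]=\rho+O(r^{-1/4}),
\]
where the implicit constant depends only on the channel. The last expectation is unchanged if $Y^{(1)}$ is replaced by $Y_1\cdots Y_{r\ell'}$.
\end{lemma}

\begin{proof}
Condition on all $I_t$ and $J_t$. Terms from different columns are then independent and centered, which gives the two second moments. It also shows that both versions of the mixed moment equal $\theta\,\E N_i/\sqrt{\ell\ell'}$. Here $N_i$ counts the indices $k\in((i-1)\ell,i\ell]$ for which $X_k$ is not deleted and lands at a position of $Y$ in $((i-1)\ell',i\ell']$.

Let $t_k$ be the column that supplies $X_k$, and let $P_k:=1+J_1+\dots+J_{t_k-1}$. The letter $X_k$ survives with probability $b$, independently of $P_k$, and in that case it lands at position $P_k$. The variable $t_k$ is a sum of $k$ independent geometric variables of mean $1/a$, and given $t_k$, the variable $P_k-1$ is binomial with parameters $t_k-1$ and $b$. Hence $\E P_k=\lambda k+1-b$ and $\operatorname{Var}P_k=O(k)$. For $k\le r^3$ this gives $\E|P_k-\lambda k|=O(r^{3/2})$.

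Suppose that $(i-1)\ell+r^{7/4}\le k\le i\ell-r^{7/4}$. This excludes a fraction $O(r^{-1/4})$ of the block. Since $0\le i\lambda\ell-i\ell'\le r$, the point $\lambda k$ lies in $((i-1)\ell',i\ell']$, at distance at least $\lambda r^{7/4}-r$ from both ends. By Markov's inequality, $P_k$ lies outside this interval with probability $O(r^{-1/4})$. Therefore $\E N_i=b\ell(1-O(r^{-1/4}))$. The lemma follows because $\theta b\ell/\sqrt{\ell\ell'}=\theta b/\sqrt\lambda+O(r^{-2})$ and $\theta b/\sqrt\lambda=\rho$.
\end{proof}

\subsection{Guessing the segment boundaries}

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
Set
\[
K:=\Bigl\lceil\frac{8|\Sigma|\log n}{\epsilon^2r}\Bigr\rceil,\qquad d:=rK,\qquad \Lambda:=\lceil2\lambda r^3\rceil,\qquad m:=K\max(\Lambda,r^3).
\]
Let $\calC$ be the set of integer sequences $0=c_0\le c_1\le\dots\le c_K\le\Lambda K$. Then
\[
\log|\calC|=\log\binom{\Lambda K+K}{K}\le K\log\bigl(e(\Lambda+1)\bigr).
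\]
Since $(\log\Lambda)/r\to0$ as $r\to\infty$, we can fix $r$ so that $|\calC|\le n^\epsilon$ for all large $n$, and so that the error in Lemma~\ref{lem:corr} is at most $\epsilon/2$.

Cut the first $Kr^3$ letters of a string $x$ into $K$ words of length $r^3$. Let $\tilde u(x)\in\R^d$ be the concatenation of their images under $\Phi$. Likewise, let $\tilde v_c(y)$ be the concatenation of the vectors $\Psi(y_{c_{k-1}+1}\cdots y_{c_k})$ for $1\le k\le K$. Define
\[
u:=\frac{\tilde u}{\max(\sqrt d,|\tilde u|)},\qquad v_c:=\frac{\tilde v_c}{\max(\sqrt d,|\tilde v_c|)}.
\]

To prove (i), let $c_k$ be the length of $Y^{(1)}\cdots Y^{(k)}$. The increments of this sequence are i.i.d.\ with mean $\lambda r^3$, so $c\in\calC$ with probability $1-o(1)$. For this $c$, each of $|\tilde u(X)|^2$, $|\tilde v_c(Y)|^2$ and $\ip{\tilde u(X)}{\tilde v_c(Y)}$ is a sum of $K$ bounded i.i.d.\ terms. Divide them by $d$. By the law of large numbers and Lemma~\ref{lem:corr}, the first two converge in probability to limits at most $1$, and the third to a limit at least $\rho-\epsilon/2$. This gives (i).

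To prove (ii), note that each letter of $X$ enters at most one coordinate of $\tilde u(X)$. So $\ip{\tilde u(X)}{e}$ is a sum of independent centered terms, with $\ell$ terms bounded by $|e_i|\sqrt{|\Sigma|/\ell}$ for each coordinate $i$. The squares of these bounds sum to at most $|\Sigma|$. Hoeffding's inequality gives
\[
\Prob\bigl(|\ip{u(X)}{e}|>\epsilon\bigr)\le\Prob\bigl(|\ip{\tilde u(X)}{e}|>\epsilon\sqrt d\bigr)\le2\exp\Bigl(-\frac{\epsilon^2d}{2|\Sigma|}\Bigr)\le2n^{-4}.
\]
The proof for $v_c$ is the same, with $\ell'$ in place of $\ell$.
\end{proof}

\section{The Search Algorithms}\label{sec:alg}

The pairs $(\sigma,\tau)$ that give equality in \eqref{eq:curve} are
\begin{equation}\label{eq:param}
\sigma_\gamma:=\frac{(\gamma-\rho)^2}{1-\rho^2},\qquad \tau_\gamma:=\frac{(1-\rho\gamma)^2}{1-\rho^2},\qquad \rho\le\gamma\le1/\rho.
\end{equation}
They satisfy
\begin{equation}\label{eq:E}
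1+\sigma_\gamma=\gamma^2+\tau_\gamma=\frac{1+\gamma^2-2\rho\gamma}{1-\rho^2}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:upperproof}

We combine Proposition~\ref{prop:embed} with the tree of Gaussian filters from \cite{ALRW17}. We include the analysis of the tree, since we also need the costs in Definition~\ref{def:filter}. After decreasing $\sigma$ and $\tau$, we may assume that $(\sigma,\tau)=(\sigma_\gamma,\tau_\gamma)$.

Fix a small $\epsilon<\rho/2$ and a large $L$, both independent of $n$. Below, $\xi$ denotes a positive quantity that does not depend on $n$, may change from line to line, and tends to $0$ as $\epsilon\to0$ and $L\to\infty$. Take the maps of Proposition~\ref{prop:embed}. Append the two coordinates $(\sqrt{1-|u|^2},0)$ to $u$, and $(0,\sqrt{1-|v_c|^2})$ to $v_c$. This makes them unit vectors and preserves $\ip{u}{v_c}$.

Let $N_1,N_2$ be standard Gaussians with correlation $s$, and put $\pi(s):=\Prob(N_1\ge L,\ N_2\ge\gamma L)$. By Slepian's inequality, $\pi$ is nondecreasing. We have
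\begin{equation}\label{eq:pi}
\pi(\rho-\epsilon)\ge e^{-(1+\sigma+\xi)L^2/2},\qquad \pi(\epsilon)\le e^{-(1+\gamma^2-\xi)L^2/2}.
\end{equation}
The first bound follows from \eqref{eq:E} by integrating the Gaussian density over $[L,L+1]\times[\gamma L,\gamma L+1]$. For the second, the event implies $N_1+\gamma N_2\ge(1+\gamma^2)L$, and $N_1+\gamma N_2$ has variance at most $(1+\epsilon)(1+\gamma^2)$.

\medskip\noindent\emph{The data structure.}
Take a complete tree with branching number $R:=\lceil2/\pi(\rho-\epsilon)\rceil$ and depth $h:=\lceil2L^{-2}\log n\rceil$. Put an independent standard Gaussian vector on each edge. A data vector $u$ \emph{reaches} a node if $\ip{\zeta}{u}\ge L$ for every vector $\zeta$ on the path from the root to that node. For a query vector $v$ we use the threshold $\gamma L$ instead. Store $j$ at every leaf reached by $u(X^j)$. Build $\lceil\log n\rceil$ independent trees in this way.

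Given a read $Y$, go through all trees and all $c\in\calC$, and find the leaves reached by $v_c(Y)$ by descending from the root. If one of these leaves contains an index $j$ with $\ip{u(X^j)}{v_c(Y)}>\epsilon$, output $j$.

\medskip\noindent\emph{Correctness.}
Let $X^i$ be the source of $Y$. For $j\neq i$ the string $X^j$ is independent of $Y$. By Proposition~\ref{prop:embed}(ii), the probability that some $j\ne i$ passes the final test for some $c$ is at most $2n^{\epsilon-3}$. By Proposition~\ref{prop:embed}(i), with probability $1-o(1)$ some $c$ has $\ip{u(X^i)}{v_c(Y)}\ge\rho-\epsilon>\epsilon$. Fix these two vectors. In each tree, the nodes reached by both form a branching process whose offspring law is binomial with mean at least $2$. Its generating function at $1/2$ is at most $e^{-1}<1/2$, so it survives to depth $h$ with probability at least $1/2$. Hence some tree finds $i$ with probability $1-o(1)$.

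\medskip\noindent\emph{Costs.}
By \eqref{eq:pi} we have $R\le e^{(1+\sigma+\xi)L^2/2}$, so a tree has $O(n^{1+\sigma+\xi})$ nodes. Recall that $\Prob(N_1\ge x)\le e^{-x^2/2}$ for $x\ge0$. At any depth $k\le h$, the expected numbers of nodes reached by a data vector and by a query vector are therefore at most
\[
(Re^{-L^2/2})^k=O(n^{\sigma+\xi})\qquad\text{and}\qquad(Re^{-\gamma^2L^2/2})^k=O(n^{\tau+\xi}),
\]
where we used \eqref{eq:E}. Testing the children of a reached node takes time $O(\log n)$. If $\ip uv\le\epsilon$, then the expected number of leaves reached by both $u$ and $v$ is at most
\[
(R\,\pi(\epsilon))^h=O(n^{\tau-1+\xi}).
\]
So for a fixed tree and a fixed $c$, each $j\ne i$ is examined $O(n^{\tau-1+\xi})+2n^{-4}\cdot O(n^{\tau+\xi})$ times in expectation. The index $i$ is examined at most once per reached leaf.

Now sum over the indices $j$, the depths, the trees and the at most $n^\epsilon$ choices of $c$. For suitable $\epsilon$ and $L$, the expected space and preprocessing time are $O(n^{1+\sigma+\eta/2})$, and the expected query time is $O(n^{\tau+\eta/2})$. We abort if a cost exceeds the bound in the theorem. By Markov's inequality this happens with probability $o(1)$. \qed

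\begin{remark}\label{rem:isfilter}
Without the aborts, this construction is a filter scheme. Each leaf is a bucket. Its set $A$ consists of those $x$ for which $u(x)$ reaches the leaf, and its set $B$ of those $y$ for which some $v_c(y)$ does. The expectations above bound $\mathsf S$ and $\mathsf Q$, so every pair satisfying \eqref{eq:curve} is achievable.
\end{remark}

\subsection{Proof of Corollary~\ref{cor:other}}

For part (b) we use the following result.

\begin{theorem}[Karppa, Kaski and Kohonen \cite{KKK18}]\label{thm:kkk}
Fix $0<s_0<s_1<1$ and $\delta>0$, and put $\kappa:=\log s_1/\log s_0$. Suppose that we are given $N$ vectors in $\{\pm1\}^D$, and that all but at most $k$ pairs have inner product at most $s_0D$ in absolute value. With probability $1-o(1)$, a randomized algorithm lists all pairs with inner product at least $s_1D$ in absolute value. Up to factors polylogarithmic in $N$ and $D$, it runs in time
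\[
N^{2\omega/(3-\kappa)+\delta}+kDN^{2(1-\kappa)/(3-\kappa)}.
\]
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:other}]
(a) Build the structure of Section~\ref{sec:upperproof} on the suffixes $X^j:=Z_jZ_{j+1}\cdots$ for $j\le n$. Each suffix has law $\mu$. The only independence among the strings that we used was between the first $m$ letters of $Y$ and of $X^j$, for one $j\neq i$ at a time.

Let $m':=\lceil2m/\lambda\rceil$. Let $\mathcal E$ be the event that the columns up to the one supplying $X^i_{m'}$ supply at least $m$ letters of $Y$. This event depends only on $(I_t,J_t)_{t\ge1}$, and has probability $1-o(1)$ by the law of large numbers. Conditionally on $\mathcal E$, the required independence holds whenever $|j-i|>m+m'$. Each of the remaining $O(\log n)$ indices is examined at most once per reached leaf, which costs a factor $O(\log n)$. So with probability $1-o(1)$ the algorithm stays within its bounds and outputs an index within $m+m'$ of $i$.

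(b) Apply Proposition~\ref{prop:embed} with a small $\epsilon$. For each $c\in\calC$ consider the $2n$ vectors $u(X^k)$ and $v_c(Y^k)$, $k\le n$. By (ii) and a union bound, with probability $1-o(1)$ the following holds for every $c$: all pairs other than the planted one have inner product at most $\epsilon$ in absolute value. By (i), with probability $1-o(1)$ the planted pair has inner product at least $\rho-\epsilon$ for some $c$.

Round each of these vectors $x$ to the sign of $\ip{\zeta}{x}+\sqrt{1-|x|^2}\,N_x$, where $\zeta$ is a common standard Gaussian vector and the $N_x$ are independent standard Gaussians. The signs of two of the vectors $x,x'$ have correlation $\frac2\pi\arcsin\ip{x}{x'}$. Repeat this independently $D:=\lceil10\epsilon^{-2}\log n\rceil$ times. By Hoeffding's inequality, with probability $1-o(1)$ all empirical correlations are within $\epsilon$ of their means.

For small $\epsilon$ we may thus apply Theorem~\ref{thm:kkk} with $s_0=2\epsilon$, $s_1=\rho/2$ and $k=1$, once for each $c$, and check any listed pair directly. Only the planted pair can reach the threshold $s_1$, and for some $c$ it does. Since $\kappa\to0$ as $\epsilon\to0$, the total time is $O(n^{2\omega/3+\eta})$ for small $\epsilon$ and $\delta$.
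\end{proof}

\section{Hypercontractivity of the Indel Channel}\label{sec:hyper}

We use Bonami's inequality for a single bit, in its two-function form \cite{Bon70}, \cite[Chapter 10]{ODo14}. If $U,V$ are uniform signs with $\E[UV]=s$, and $p,q>1$ satisfy $(p-1)(q-1)\ge s^2$, then
\begin{equation}\label{eq:bonami}
\E[F(U)G(V)]\le\|F\|_p\|G\|_q\qquad\text{for all }F,G:\{\pm1\}\to\R.
\end{equation}

\subsection{A two-point inequality}

The next lemma says that mixing a function with its own norm improves its integrability at a definite rate.

\begin{lemma}[Two-point inequality]\label{lem:twopoint}
Let $p>1$ and $0<a\le1$. If $F:\{\pm1\}\to(0,\infty)$ has $\|F\|_p=1$, then
\[
\|1-a+aF\|_{1+(p-1)/a}\le1.
\]
\end{lemma}

\begin{proof}
We may assume that $F$ is not constant. As in Gross's method \cite{Gro75}, we differentiate along a path of functions and exponents. For $z\ge0$ put
\[
F_z:=1+e^{-z}(F-1),\qquad p_z:=1+e^z(p-1),\qquad \Gamma(z):=\E F_z^{p_z}.
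\]
Then $\Gamma(0)=1$, and we must show that $\Gamma(\log(1/a))\le1$. It is enough to prove that $\Gamma'(z)<0$ whenever $\Gamma(z)=1$. Indeed, if $\Gamma(z_1)>1$, then the last $z<z_1$ with $\Gamma(z)=1$ would have $\Gamma'(z)\ge0$.

Suppose that $\Gamma(z)=1$. Set $w:=F_z^{p_z}$ and $s:=1-1/p_z\in(0,1)$. Since $\partial_zF_z=1-F_z$ and $\partial_zp_z=p_z-1$,
\begin{align}
\Gamma'(z)&=(p_z-1)\,\E[F_z^{p_z}\log F_z]+p_z\,\E[F_z^{p_z-1}(1-F_z)]\nonumber\\
&=s\Bigl(\E[w\log w]-\frac{1-\E w^s}{s(1-s)}\Bigr).\label{eq:derivative}
\end{align}
The function $w$ is positive, nonconstant and has mean $1$. Its two values are therefore $1\pm x$ for some $0<x<1$. Expanding in $x$, the odd powers cancel, and
\[
\E[w\log w]=\sum_{\substack{k\ge2\\k\text{ even}}}\frac{x^k}{k!}\prod_{j=2}^{k-1}(j-1),
\qquad
\frac{1-\E w^s}{s(1-s)}=\sum_{\substack{k\ge2\\k\text{ even}}}\frac{x^k}{k!}\prod_{j=2}^{k-1}(j-s).
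\]
The terms with $k=2$ agree. Since $s<1$, every later term is strictly larger in the second series. So \eqref{eq:derivative} is negative.
\end{proof}

\begin{lemma}[One column]\label{lem:column}
Suppose that the channel is binary or transition-biased, and that $p,q>1$ satisfy $(p-1)(q-1)\ge\rho^2$. Let $(U,V,I,J)$ be a column. If $F,G:\Sigma\to(0,\infty)$ have $\|F\|_p=\|G\|_q=1$, then
\[
\E\bigl[F(U)^IG(V)^J\bigr]=\E\bigl[(1-a+aF(U))(1-b+bG(V))\bigr]\le1.
\]
\end{lemma}

\begin{proof}
The equality follows by averaging over $I$ and $J$. Suppose first that $\Sigma=\{\pm1\}$. Put $\tilde p:=1+(p-1)/a$ and $\tilde q:=1+(q-1)/b$. Then $(\tilde p-1)(\tilde q-1)\ge\rho^2/(ab)=\theta^2$. By \eqref{eq:bonami} and Lemma~\ref{lem:twopoint}, the expectation is at most
\[
\|1-a+aF\|_{\tilde p}\,\|1-b+bG\|_{\tilde q}\le1.
\]

In the transition-biased case, write $U=(U',U'')$ and $V=(V',V'')$. The first bits $U',V'$ are uniform signs with correlation $1-2\ptv=\theta$. Given $U'$ and $V'$, the second bits are uniform signs. Their correlation is $0$ if $U'\ne V'$, and $(1-\ptv-2\pts)/(1-\ptv)$ if $U'=V'$. By \eqref{eq:kimura}, it is at most $\rho$ in absolute value. Put $\bar F(x):=\|F(x,\cdot)\|_p$ and $\bar G(y):=\|G(y,\cdot)\|_q$. By \eqref{eq:bonami},
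\[
\E[F(U)G(V)\mid U',V']\le\bar F(U')\bar G(V').
\]
Jensen's inequality gives $\E[F(U)\mid U',V']\le\bar F(U')$ and $\E[G(V)\mid U',V']\le\bar G(V')$. Expanding the product, we find that the expectation in the lemma is at most
\[
\E\bigl[(1-a+a\bar F(U'))(1-b+b\bar G(V'))\bigr].
\]
Since $\|\bar F\|_p=\|\bar G\|_q=1$, the binary case bounds this by $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hyper}}

Assume that $(p-1)(q-1)\ge\rho^2$. We first treat strictly positive $f$ and $g$ that depend on finitely many letters, normalized so that $\|f\|_p=\|g\|_q=1$. Define
\[
f_i(x_1,\dots,x_i):=\E\bigl[f(X)^p\mid X_1=x_1,\dots,X_i=x_i\bigr]^{1/p},
\]
and define $g_j(y_1,\dots,y_j)$ in the same way from $g(Y)$, with exponent $q$. Thus $f_0=g_0=1$, while $f_i=f$ and $g_j=g$ for large $i$ and $j$. In the representation \eqref{eq:columns}, let $i(t):=I_1+\dots+I_t$ and $j(t):=J_1+\dots+J_t$, and set
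\[
M_t:=f_{i(t)}(X_1,\dots,X_{i(t)})\;g_{j(t)}(Y_1,\dots,Y_{j(t)}).
\]
This is a function of the first $t$ columns. Condition on these columns, write $i=i(t)$ and $j=j(t)$, and put
\[
F(x):=\frac{f_{i+1}(X_1,\dots,X_i,x)}{f_i(X_1,\dots,X_i)},\qquad G(y):=\frac{g_{j+1}(Y_1,\dots,Y_j,y)}{g_j(Y_1,\dots,Y_j)}.
\]
Since $X$ and $Y$ both have law $\mu$, we have $\|F\|_p=\|G\|_q=1$. Moreover,
\[
M_{t+1}=M_t\,F(U_{t+1})^{I_{t+1}}G(V_{t+1})^{J_{t+1}}.
\]
Column $t+1$ is independent of the earlier ones, so Lemma~\ref{lem:column} shows that $(M_t)$ is a supermartingale. Almost surely $M_t=f(X)g(Y)$ for all large $t$. Fatou's lemma gives $\E[f(X)g(Y)]\le M_0=1$.

For bounded $f,g\ge0$, take their conditional expectations under $\mu$ given the first $k$ letters, add $1/k$, and let $k\to\infty$. These approximations converge boundedly and $\mu$-almost everywhere, so \eqref{eq:hyper} passes to the limit. Monotone convergence then gives the general case.

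\medskip
Conversely, suppose that \eqref{eq:hyper} holds for all $f,g\ge0$. In the notation of Section~\ref{sec:embed}, let $A:=\Phi_1(X_1\cdots X_{r^3})$ and $B:=\Psi_1(Y_1\cdots Y_{r\ell'})$. These variables are bounded, with mean $0$ and variance $1$. Apply \eqref{eq:hyper} to $1+\delta xA$ and $1+\delta yB$, where $x,y\in\R$, and let $\delta\to0$. The terms of order $\delta^2$ give
\[
2xy\,\E[AB]\le(p-1)x^2+(q-1)y^2.
\]
Hence $\E[AB]^2\le(p-1)(q-1)$. By Lemma~\ref{lem:corr}, $\E[AB]\to\rho$ as $r\to\infty$. \qed

\begin{remark}\label{rem:erasure}
The theorem fails if $f$ and $g$ can see the gaps. Take binary strings with $\theta=1$ and $a=b$, so that $\rho=a$. The events $\{I_1=1,U_1=1\}$ and $\{J_1=1,V_1=1\}$ each have probability $a/2$, and their intersection has probability $a^2/2$. With $p=q=1+a$, the analogue of \eqref{eq:hyper} would bound this by $(a/2)^{2/(1+a)}$, which is $(1+o(1))a^2/4$ as $a\to0$.
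\end{remark}

\begin{remark}\label{rem:rates}
Run Kimura's model for time $t$ with transition rate $\nu_1$ and total transversion rate $\nu_2$, and suppose that $ab=e^{-\nu_3t}$. Then $1-2\ptv=e^{-2\nu_2t}$ and $1-\ptv-2\pts=e^{-(2\nu_1+\nu_2)t}$. Also $1-\ptv=(1+e^{-2\nu_2t})/2\ge e^{-\nu_2t}$. The left side of \eqref{eq:kimura} is thus at most $e^{-2\nu_1t}$, and the right side is $e^{-(2\nu_2+\nu_3/2)t}$. So \eqref{eq:kimura} holds for every $t$ if $\nu_1\ge\nu_2+\nu_3/4$.
\end{remark}

\section{Proof of the Lower Bounds}\label{sec:lower}

\subsection{Filter schemes}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Remark~\ref{rem:isfilter} gives one direction. For the other, suppose that $(\sigma,\tau)$ violates \eqref{eq:curve}. Increase both coordinates by the same amount until equality holds. By \eqref{eq:param}, this gives $\gamma\in(\rho,1/\rho)$ with $\sigma<\sigma_\gamma$ and $\tau<\tau_\gamma$. Put
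\[
\alpha:=\frac{1-\rho\gamma}{1-\rho^2},\qquad\beta:=\frac{1-\rho/\gamma}{1-\rho^2}.
\]
Both numbers lie in $(0,1)$. Direct computation gives $(1-\alpha)(1-\beta)=\rho^2\alpha\beta$ and
\begin{equation}\label{eq:tangent}
(1-\beta)\sigma_\gamma+\beta\tau_\gamma=\frac{(\gamma-\rho)(1-\rho\gamma)}{\gamma(1-\rho^2)}=\alpha+\beta-1>0.
\end{equation}
In particular, Theorem~\ref{thm:hyper} applies with $p=1/\alpha$ and $q=1/\beta$.

Take a scheme that succeeds with probability at least $1/2$, and write $x_k:=\mu(A_k)$ and $y_k:=\mu(B_k)$. A union bound and \eqref{eq:hyper} give
\[
\frac12\le\E\sum_kx_k^\alpha y_k^\beta=\E\sum_kx_k^{1-\beta}\,y_k^{1-\alpha}\,(x_ky_k)^{\alpha+\beta-1}.
\]
The three exponents on the right are positive and sum to $1$. By H\"older's inequality,
\[
\frac12\le\Bigl(\frac{\mathsf S}n\Bigr)^{1-\beta}\mathsf Q^{1-\alpha}\Bigl(\frac{\mathsf Q}{n-1}\Bigr)^{\alpha+\beta-1}
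=\Bigl(\frac{\mathsf S}n\Bigr)^{1-\beta}\frac{\mathsf Q^{\beta}}{(n-1)^{\alpha+\beta-1}}.
\]
If $(\sigma,\tau)$ were achievable, then letting $n\to\infty$ and $\eta\to0$ would give $(1-\beta)\sigma+\beta\tau\ge\alpha+\beta-1$. This contradicts \eqref{eq:tangent}, since $\sigma<\sigma_\gamma$ and $\tau<\tau_\gamma$.
\end{proof}

\subsection{Arbitrary tables with one probe}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Suppose that $S\le n^{(1-3\delta)/\rho^2}$ for some $\delta\in(0,1/3)$ and infinitely many $n$. Let $w=n^{o(1)}$ be the number of bits in a cell. By averaging, we may assume that the table and the query algorithm are deterministic.

Write $Tg(x):=\E[g(Y)\mid X=x]$. For $k>1$ and $q:=1+\rho^2(k-1)$, Theorem~\ref{thm:hyper} and duality give $\|Tg\|_k\le\|g\|_q$. Fix $k$ so close to $1$ that $(1-3\delta)k/q\le1-2\delta$, and put $K:=n^{1-\delta}$.

Let $B_s$ be the set of reads that probe cell $s$, and let $\beta_s:=\mu(B_s)$, so that $\sum_s\beta_s=1$. For $e\in\{0,1\}^w$, let $g_{s,e}(y)\in\{\pm1\}$ be the answer given on $y\in B_s$ when the cell contains $e$, and put $g_{s,e}:=0$ outside $B_s$. The answer has correlation at least $1/3$ with the correct label, so
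\begin{equation}\label{eq:cells}
\frac13\le\sum_{s=1}^S\Delta_s,\qquad\text{where}\quad\Delta_s:=\E\max_e\frac1n\sum_{i=1}^nz_i\,Tg_{s,e}(X^i).
\end{equation}
Put $H_s:=T\1_{B_s}$. Then $|Tg_{s,e}|\le H_s$ and $\E H_s=\beta_s$. Hence $\Delta_s\le\beta_s$, and the cells with $\beta_s<1/(6S)$ contribute at most $1/6$ to \eqref{eq:cells}.

For any other cell, split the sum over $i$ according to whether $H_s(X^i)>K\beta_s$. The terms where this holds contribute at most
\[
\E\bigl[H_s\1\{H_s>K\beta_s\}\bigr]\le(K\beta_s)^{1-k}\|H_s\|_k^k\le(K\beta_s)^{1-k}\beta_s^{k/q}=\beta_s\bigl(K\beta_s^{\rho^2k/q}\bigr)^{1-k}.
\]
By the choice of $k$ we have $K\beta_s^{\rho^2k/q}=\Omega(n^\delta)$, so this is $o(\beta_s)$, uniformly in $s$.

For the remaining terms, condition on the strings. We use the standard bound $\E\max_e\ip{z}{x_e}\le\sqrt{2\log N}\max_e|x_e|$, valid for $N$ fixed vectors $x_e$ and a vector $z$ of independent uniform signs. Together with Jensen's inequality, it bounds their contribution by
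\[
\Bigl(\frac{2w}n\,\E\bigl[H_s^2\1\{H_s\le K\beta_s\}\bigr]\Bigr)^{1/2}\le\beta_s\sqrt{\frac{2wK}n}=o(\beta_s).
\]
Summing over $s$ in \eqref{eq:cells} gives $1/3\le1/6+o(1)$, a contradiction.
\end{proof}

\section{Open Problems}\label{sec:open}

\subsection{Other substitution models}
Theorem~\ref{thm:upper} holds for every $W$, but we have proved it optimal only for binary and transition-biased channels. In particular, the Jukes--Cantor model, in which all substitutions between four letters are equally likely, is not covered. The proof of Lemma~\ref{lem:twopoint} uses the vanishing of the odd moments of $w-1$, and this fails on three or more points.

\begin{problem}
Determine the achievable pairs $(\sigma,\tau)$ for a general alphabet. For a fixed alphabet and fixed $p_I,p_D>0$, is \eqref{eq:curve} exact once $\theta$ is small enough?
\end{problem}

\subsection{The length of the reads}
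Reads of length $\Omega(\log n)$ are needed to identify one of $n$ strings, so the length in Theorem~\ref{thm:upper} has the right order. However, Section~\ref{sec:embed} uses about $\epsilon^{-10}\log n$ letters to lose only $\epsilon$ in the correlation, and we make no claim that the method is practical. It would be useful to know the best exponents for reads of length $C\log n$ with $C$ fixed.

\subsection{More probes}
Our lower bounds cover data-independent hashing and arbitrary tables with one probe. Without indels, the bound $n^{1/\rho^2-o(1)}$ is also known for two probes and small cells \cite{ALRW17}. We do not know whether that argument extends to the indel channel.

\end{document}
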